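# A convergent non-Abelian Seiberg–Witten map for Poisson manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the Seiberg–Witten map, valid for any gauge group, any vector bundle and any star product. It is built from Wilson lines and two binomial series. For compact gauge groups every local Seiberg–Witten map is equivalent to it. The formula keeps its meaning when Planck's constant is a small number. For a strict quantization of a compact Poisson manifold it converges in norm and intertwines finite gauge transformations exactly. Every star product on such a manifold is realized by a strict quantization, and the formal map is then the asymptotic expansion of the convergent one. For the Moyal product we obtain explicit domains of convergence.

## 1 Introduction

The gauge theory on a D-brane in a background $B$-field has an ordinary and a noncommutative description, related by the Seiberg–Witten map [1]. Jurčo, Schupp and Wess [2] derived this map from Kontsevich's formality theorem [3] for an Abelian gauge field on an arbitrary Poisson manifold. Their map is a formal power series. Is there a map at a finite value of the noncommutativity, for non-Abelian fields as well, of which such a series is the expansion?

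Much is known on the formal side. The construction of [2] was extended to non-Abelian fields by means of extra dimensions [4], and to finite Abelian gauge transformations [5]. In the symplectic case one can use Fedosov's recursion [6]. Vector bundles and principal bundles can be deformed over any star product [7, 8]. For a constant Poisson tensor $\theta$ there are recursions in powers of $\theta$ [9] or of the gauge field [10, 11], and the Abelian inverse map is known exactly [12].

Beyond formal series the known results concern special geometries. Aschieri and Deser [13] sum the map for connections of constant curvature on the two-torus. Hawkins [14] quantizes bundles with connection on Kähler manifolds by means of the Dolbeault operator. Adachi, Ishiki and Kanno [15] pose the Seiberg–Witten condition for Toeplitz matrices on symplectic manifolds and solve it perturbatively.

Here we answer the question for all compact Poisson manifolds and for the Moyal product. One formula, (16) below, covers the formal and the convergent case. As a formal series it needs neither compactness nor the formality map, and it gives all local solutions up to equivalence (Sections 5 and 6). Convergence is proved in Sections 7 and 8. We also show, in Section 4, that every star product on a compact manifold is realized to all orders by bounded operators. At first order this is due to Li [16]; see also [17].

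Three devices are borrowed. Dressing the kernel of a projection with parallel transport and then correcting it to a projection is a method of magnetic perturbation theory [18]. The series that makes the correction is Fedosov's [19, 7]. The identification of two nearby projections is that of Sz.-Nagy and Kato [20].

## 2 Noncommutative gauge fields

Let $(M,\theta)$ be a connected Poisson manifold of dimension $d$. Let $E$ be a complex vector bundle with structure group $G\subset GL(N)$, connection $\nabla=\mathrm d-iA$ and curvature $F$. A gauge transformation $g$ acts on the gauge field, on a section $\psi$ of $E$ and on a section $\phi$ of $\mathrm{End}\,E$ by
$$
g\cdot A=gAg^{-1}+ig\,\mathrm dg^{-1},\qquad \psi\mapsto g\psi,\qquad \phi\mapsto g\phi g^{-1}.
$$

Let $B$ be an algebra that quantizes the functions on $M$, and suppose first that $E$ is trivial. We look for $\hat g_A\in GL_N(B)$, $\hat\psi_A\in B^N$ and $\mathcal D_A\phi\in M_N(B)$, with classical limits $g$, $\psi$ and $\phi$, such that
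$$
\widehat{(gh)}_A=\hat g_{h\cdot A}\,\hat h_A,\qquad
\widehat{(g\psi)}_{g\cdot A}=\hat g_A\hat\psi_A,\qquad
\mathcal D_{g\cdot A}(g\phi g^{-1})=\hat g_A(\mathcal D_A\phi)\,\hat g_A^{-1}. \tag{1}
$$
We call such a triple a Seiberg–Witten map. For nontrivial $E$, the module $B^N$ is replaced by a right $B$-module quantizing $E$, and $M_N(B)$ by its endomorphisms.

The covariant coordinates of [21] are $\mathcal D_Ax^i=x^i+\hat A^i$. For infinitesimal $g=1+i\lambda$ and $\hat g_A=1+i\hat\lambda$, the last equation of (1) becomes
$$
\delta_\lambda\hat A^i=i[\hat\lambda,x^i]+i[\hat\lambda,\hat A^i].
$$
This is the condition solved in [2] for $G=U(1)$.

## 3 Classical

We first rewrite ordinary gauge theory so that gauge transformations and multiplication by functions act on different variables.

Fix a Riemannian metric. Cover $M\times M$ by open sets, each carrying a smooth family of paths from $y$ to $x$. Near the diagonal use only the short geodesics. Glue the parallel transports along these paths by a partition of unity, and average with the same expression for the reversed families. On $\mathbb R^d$ we simply use straight lines. The result is a smooth Wilson line $W_A(x,y):E_y\to E_x$ with
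$$
W_A(x,x)=1,\qquad W_{g\cdot A}(x,y)=g(x)W_A(x,y)g(y)^{-1}. \tag{2}
$$
For unitary $A$ we have $W_A(x,y)^\dagger=W_A(y,x)$. For the trivial connection, $W=1$. The Taylor coefficients of $W_A$ on the diagonal are polynomials in $A$ and its derivatives.

Consider two-point fields $\Phi(x,y)\in E_x$. Let gauge transformations act through $g(x)$ and functions through $f(y)$. The operator
$$
(k_A\Phi)(x,y)=W_A(x,y)\Phi(y,y)
$$
commutes with functions, and (2) gives
$$
k_Ak_{A'}=k_A,\qquad k_{g\cdot A}=gk_Ag^{-1}. \tag{3}
$$
Thus $k_A$ is a covariant idempotent. Its image consists of the fields $W_A(x,y)\psi(y)$ and is a copy of the sections of $E$. This idempotent is what we shall quantize.

We shall need two estimates for unitary $A$. Let $\tau(t,t')$ be parallel transport along a path $\gamma$ that depends on a parameter $v$. Since $[\nabla_u,\nabla_v]=-iF(\partial_u\gamma,\partial_v\gamma)$,
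$$
\nabla_v\tau(t,t')=-i\int_{t'}^t\tau(t,u)\,F(\partial_u\gamma,\partial_v\gamma)\,\tau(u,t')\,du. \tag{4}
$$
Write $\|\cdot\|_m$ for the supremum of the covariant derivatives of order at most $m$, with operator norms in the fibres. Since $\|\tau\|=1$, iteration of (4) gives, for compact $M$,
$$
\|W_A\|_m\le C_m(1+\|F\|_{m-1})^m, \tag{5}
$$
where $C_m$ depends on neither $E$ nor $A$.

On $\mathbb R^d$, apply (4) to $W_A(x,p)W_A(p,y)$ while $p$ moves straight from $z$ to $x$. This gives
$$
\|W_A(x,z)W_A(z,y)-W_A(x,y)\|\le\tfrac12|F|\,|x-z|\,|z-y|. \tag{6}
$$
Here $|F|$ is the supremum of $\|F(e,e')\|$ over orthonormal pairs $e,e'$.

## 4 Quantization maps

We treat two kinds of quantization together. Each provides a unital algebra $B$, a linear map $Q:C^\infty(M)\to B$ with $Q(1)=1$, and a right $B$-linear "integral" of $B$-valued functions such that
$$
\int dQ(z)\,f(z)\,b=Q(f)\,b .
$$

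In the *formal* case $B=C^\infty(M)[[\hbar]]$ and $Q$ is the inclusion. The product is a bidifferential star product $f\star f'=\sum\hbar^nC_n(f,f')$ with $C_1(f,f')-C_1(f',f)=i\{f,f'\}$. A $B$-valued function is a series $\Phi(z,y)$ with smooth coefficients. To integrate it, let the two slots of $\sum\hbar^nC_n$ act on $z$ and $y$, and put $z=y$. Identities between such expressions can be checked on products of functions of one point each, because these span all finite jets.

In the *strict* case $M$ is compact and $\hbar$ runs through a bounded set of positive numbers accumulating at $0$. For each $\hbar$ we have a Banach algebra $B$ and a map $Q$. We require, for some fixed $s$ and $c$,
$$
\|Q(f)\|\le c\|f\|_s,\qquad
\|Q(f)Q(f')-Q(ff')\|\le\varepsilon(\hbar)\|f\|_s\|f'\|_s, \tag{7}
$$
with $\varepsilon(\hbar)\to0$. We say that $Q$ *realizes* $\star$ if for each $k$ there are $c_k$ and $s_k$ with
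$$
\Big\|Q(f)Q(f')-\sum_{n\le k}\hbar^nQ(C_n(f,f'))\Big\|\le c_k\hbar^{k+1}\|f\|_{s_k}\|f'\|_{s_k}. \tag{8}
$$
If each $Q$ is continuous, the uniformity in $f$ and $f'$ follows from the corresponding statements for fixed $f$ and $f'$, by the theorems of Banach–Steinhaus and Arzelà–Ascoli. Berezin–Toeplitz quantization [22] is an example.

To define the integral in the strict case, take a finite partition of unity $\sum\chi_a^2=1$ subordinate to charts, regarded as open subsets of a torus. Put $e_\nu=\chi_ae^{ikx}$ for $\nu=(a,k)$. Fourier expansion of a smooth function $\Phi$ on $M^m$ with values in any Banach space gives
$$
\Phi=\sum_\nu e_{\nu_1}(x_1)\cdots e_{\nu_m}(x_m)\Phi_\nu,\qquad
\sum_\nu\|e_{\nu_1}\|_s\cdots\|e_{\nu_m}\|_s\|\Phi_\nu\|\le C\|\Phi\|_{m(s+d+1)}. \tag{9}
$$
Indeed, $\|e_\nu\|_s\le C(1+|k|)^s$, while integration by parts bounds $\Phi_\nu$ by a multiple of $\prod_j(1+|k_j|)^{-s-d-1}$.

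Set $\int dQ\,\Phi=\sum Q(e_\nu)\Phi_\nu$. By (9), every multilinear estimate in $C^s$ norms extends to functions of several points. In particular, with $r=2(s+d+1)$,
$$
\begin{gathered}
\Big\|\int dQ(z)\,\Phi(z)\Big\|\le C\|\Phi\|_r,\\
\Big\|\int dQ(z)\!\int dQ(z')\,\Psi(z,z')-\int dQ(z)\,\Psi(z,z)\Big\|\le C\varepsilon\|\Psi\|_r .
\end{gathered}\tag{10}
$$
These bounds extend to $C^r$ functions by continuity. They hold with the same $C$ for values in $V\otimes B$, where $V$ is any finite-dimensional Hilbert space and we use the projective tensor norm.

We now show that no star product is excluded by (8). We use two known theorems.

- Every star product on $\mathbb R^d$ is equivalent to the Kontsevich product of a formal Poisson structure [3]. The $n$-th term of that product has order at most $n$ in each argument.
- For $0<\eta\le\frac12$ there are bounded operators $D,X$ on an infinite-dimensional Hilbert space $\mathcal H$ with $\|[D,X]-1\|\le\eta$ and $\|D\|\|X\|=O(\log^5(1/\eta))$ (Tao [23]).

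Approximate Heisenberg relations are also the basis of [16]. The logarithmic bound lets us reach all orders.

Cover $M$ by finitely many compact sets $M_a$, each inside a chart $\mathbb R^d$. In each chart pass to an equivalent Kontsevich product, and expand the operator of left multiplication by the image of $f$ in a Taylor series at $x\in M_a$. Its terms are multiples of $\hbar^ny^\alpha\partial_y^\beta$ with $|\beta|\le n$.

Substitute $\hbar=t^2$ and $y=t\xi$. Each term then carries the power $2n+|\alpha|-|\beta|\ge n+|\alpha|$ of $t$, so only finitely many terms contribute to each power. We obtain a unital homomorphism
$$
f\mapsto\sum_{j\ge0}t^j\ell_j(f),\qquad \ell_0(f)=f(x),
$$
from the star product algebra to power series in $t$ with coefficients in the Weyl algebra $\mathbb C\langle\xi,\partial_\xi\rangle$. Each $\ell_j$ is a differential operator, of order at most some $m_j\ge1$, with values in a finite-dimensional subspace.

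For $\hbar\le\frac13$ take $\eta=\exp(-\log^2\hbar)$, and rescale so that $\|D\|=\|X\|=O(|\log\hbar|^5)$. Let $\rho$ replace $\xi^i$ and $\partial_{\xi^i}$, in normal order, by $X$ and $D$ acting on the $i$-th factor of $\mathcal H^{\otimes d}$. For fixed $w,w'$ in the Weyl algebra, $\|\rho(w)\|$ grows at most like a power of $|\log\hbar|$. Reordering gives
$$
\rho(w)\rho(w')-\rho(ww')=O(\hbar^\infty).
$$

Let $S_j$ project onto the eigenfunctions of the Laplacian with eigenvalue at most $\Lambda_j^2$, where $\Lambda_j=\hbar^{-1/(4m_j)}$. Sobolev's inequality gives
$$
\|S_jf\|_{m_j}\le C_j\hbar^{-1/4}\|f\|_d,\qquad
\|f-S_jf\|_{m_j}\le C_{jk}\Lambda_j^{-k}\|f\|_{m_j+d+k}.
$$
Hence there are $\hbar_j\downarrow0$ such that, for $j\ge1$ and $\hbar<\hbar_j$,
$$
\hbar^{j/2}\|\rho(\ell_j(S_jf))\|\le\hbar^{j/5}\|f\|_d .
$$
In the $C^*$-algebra $B=\bigoplus_aC(M_a,\mathcal B(\mathcal H^{\otimes d}))$ define
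$$
Q(f)=f+\sum_{j\ge1,\ \hbar<\hbar_j}\hbar^{j/2}\rho(\ell_j(S_jf)).
$$
Then $Q(1)=1$. For every $L$ the estimates above give
$$
Q(f)=\sum_{j<L}\hbar^{j/2}\rho(\ell_j(f))+O(\hbar^{L/5}),
$$
with the error controlled by finitely many derivatives of $f$. Multiply two such expressions and use the homomorphism property
$$
\sum_{a+b=j}\ell_a(f)\ell_b(f')=\sum_{a+2n=j}\ell_a(C_n(f,f')).
$$
With $L=5(k+1)$ this is (8). We have shown:

**Result 1.** *Every star product on a compact manifold is realized by a strict quantization with values in a $C^*$-algebra, and with $\|Q(f)\|\to\sup|f|$.*

As in [16], this $Q$ need not send real functions to self-adjoint elements.

## 5 Quantum

Let $J$ be the right $B$-module of sections of $E\otimes B$. In the formal case it consists of the two-point fields of Section 3, with the star product acting in $y$. Sections of $E$ lie in $J$ as $\psi\otimes1$. Gauge transformations, and all sections of $\mathrm{End}\,E$, act on $J$ pointwise. This action is undeformed and commutes with $B$.

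The quantum version of $k_A$ is
$$
(K_A\Phi)(x)=\int dQ(z)\,W_A(x,z)\Phi(z). \tag{11}
$$
For fixed $x$ the integrand takes values in the fixed space $E_x\otimes B$, so no trivialization is needed. The operator $K_A$ is $B$-linear. In $K_{g\cdot A}(g\Phi)$ the factors $g(z)$ cancel before the integration, and $g(x)$ is a constant for it. Therefore, exactly,
$$
K_{g\cdot A}=gK_Ag^{-1}. \tag{12}
$$

We continue in the formal case. Section 7 supplies the estimates that justify the same steps in the strict case. Modulo $\hbar$ we have $K_A=k_A$, so (3) gives
$$
K_AK_{A'}-K_A=O(\hbar). \tag{13}
$$
In particular $Z_A=K_A-K_A^2$ is $O(\hbar)$, and we can define
$$
P_A=\frac12+\Big(K_A-\frac12\Big)\sum_{n\ge0}\binom{2n}{n}Z_A^n . \tag{14}
$$
The sum equals $(1-4Z_A)^{-1/2}$, and $(K_A-\frac12)^2=\frac14(1-4Z_A)$. Hence $P_A^2=P_A$. Also $P_A=K_A+O(\hbar)$ and $P_{g\cdot A}=gP_Ag^{-1}$.

The module $\mathcal E_A=P_AJ$ quantizes $E$: the map $\psi\mapsto P_A\psi$ from $\Gamma(E)[[\hbar]]$ to $\mathcal E_A$ is bijective, because it is so modulo $\hbar$. A gauge transformation maps $\mathcal E_A$ isomorphically onto $\mathcal E_{g\cdot A}$.

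To identify these modules with a single one, fix a reference connection $A_0$, and denote its objects by $K_0$, $P_0$ and $\mathcal E_0$. By (13), both
$$
H_A=P_0P_AP_0\ \text{ on }\mathcal E_0\qquad\text{and}\qquad P_AP_0P_A\ \text{ on }\mathcal E_A
$$
are the identity up to $O(\hbar)$. So $P_A:\mathcal E_0\to\mathcal E_A$ has a left and a right inverse. Defining $H_A^{-1/2}$ by the binomial series, we obtain an isomorphism
$$
u_A=P_AH_A^{-1/2}:\mathcal E_0\to\mathcal E_A,\qquad u_A^{-1}=H_A^{-1/2}P_0 . \tag{15}
$$
Now put
$$
\boxed{\ \hat g_A=u_{g\cdot A}^{-1}\,g\,u_A,\qquad
\hat\psi_A=u_A^{-1}P_A\psi,\qquad
\mathcal D_A\phi=u_A^{-1}P_A\,\phi\,u_A .\ } \tag{16}
$$
The first equation of (1) follows by cancelling $u_{h\cdot A}$. The other two follow from
$$
u_{g\cdot A}^{-1}P_{g\cdot A}\,g=\hat g_Au_A^{-1}P_A,\qquad g^{-1}u_{g\cdot A}=u_A\hat g_A^{-1}.
$$

Reality is preserved as well. Suppose that $B$ has an involution with $Q(\bar f)=Q(f)^*$, and that $A$, $A_0$ and $g$ are unitary. The formula
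$$
(\psi\otimes b,\psi'\otimes b')=b^*Q(\psi^\dagger\psi')\,b'
$$
extends to a $B$-valued Hermitian form on $J$. For this form the adjoint of $\phi$ is $\phi^\dagger$. Moreover
$$
(\psi\otimes b,K_A(\psi'\otimes b'))=b^*\!\int dQ(x)\!\int dQ(z)\,\psi(x)^\dagger W_A(x,z)\psi'(z)\,b'.
$$
The involution reverses the order of the two integrals, and $W_A(x,z)^\dagger=W_A(z,x)$. So $K_A$ is symmetric, and so are $P_A$ and $H_A^{-1/2}$. Then $u_A$ is an isometry, $\hat g_A$ is unitary, and $\mathcal D_A(\phi^\dagger)$ is the adjoint of $\mathcal D_A\phi$.

Let us write (16) out for a trivial bundle with $A_0=0$. Here $K_0\Phi=\int dQ\,\Phi$ is already idempotent, and $\mathcal E_0=B^N$ consists of the constant sections. Write $\langle T\rangle\in M_N(B)$ for $P_0TP_0$. Then $H_A=\langle P_A\rangle$ and
$$
\begin{gathered}
\hat g_A=H_{g\cdot A}^{-1/2}\langle gP_A\rangle H_A^{-1/2},\qquad
\hat\psi_A=H_A^{-1/2}P_0P_A\psi,\\
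\mathcal D_A\phi=H_A^{-1/2}\langle P_A\phi P_A\rangle H_A^{-1/2}.
\end{gathered}\tag{17}
$$
Each bracket is a sum of quantized polygonal Wilson lines,
$$
\langle\phi_0K_A\phi_1\cdots K_A\phi_m\rangle=\int dQ(x_0)\cdots\!\int dQ(x_m)\,
\phi_0(x_0)W_A(x_0,x_1)\phi_1(x_1)\cdots W_A(x_{m-1},x_m)\phi_m(x_m). \tag{18}
$$
To order $\hbar^k$ only the terms $n\le k$ of (14) are needed. For example, $P=3K^2-2K^3+O(\hbar^2)$.

Modulo $\hbar$, (18) is the product $\phi_0\cdots\phi_m$, so the classical limits are correct. Each order is a polynomial in the fields and their derivatives, with scalar coefficients that do not depend on the representation of $G$. In particular $\hat\lambda$ and $\hat A^i$ take values in the enveloping algebra.

**Result 2.** *For any star product on any Poisson manifold, any $G$ and any $E$, formula (16) is a Seiberg–Witten map. It is local at each order in $\hbar$. For a Hermitian star product and unitary fields it is unitary.*

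As a check, let $C_1(f,f')=c^{ij}\partial_if\,\partial_jf'$, so that $c^{ij}-c^{ji}=i\theta^{ij}$. The first order of (18) is obtained by applying $c^{ij}\sum_{a<b}\partial_{x_a^i}\partial_{x_b^j}$ to the integrand. On the diagonal $\partial_xW_A=iA=-\partial_yW_A$. For $m\ge1$ this gives
$$
\langle K_A^m\rangle=1+\hbar(c^{ij}A_iA_j+m\Omega)+O(\hbar^2),
$$
with $\Omega$ independent of $m$. The term $m\Omega$ cancels in $3K^2-2K^3$. Thus, to first order and for scalar $f$,
$$
\begin{gathered}
H_A=1+\hbar c^{ij}A_iA_j,\qquad
\langle gP_A\rangle=gH_A-i\hbar c^{ij}\partial_ig\,A_j,\\
\langle P_AfP_A\rangle=fH_A+\hbar\theta^{ij}\partial_if\,A_j,
\end{gathered}
$$
with pointwise products on the right. Therefore
$$
\mathcal D_Ax^i=x^i+\hbar\theta^{ij}A_j+O(\hbar^2). \tag{19}
$$
For $c=i\theta/2$ we also find $\hat\lambda=\lambda+\frac\hbar4\theta^{ij}(\partial_i\lambda\,A_j+A_j\partial_i\lambda)+O(\hbar^2)$, the expression of [1].

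## 6 Uniqueness

For constant $\theta$ the ambiguities of the map have been studied in [24, 25, 11]. Here we determine them for any star product.

Let $E$ be trivial and $G$ compact. Let primes denote a second formal solution of (1). We assume that it is *local*: each order depends smoothly on the point and on finite jets of the fields there, and linearly on $\psi$ and $\phi$.

Any local $v_A=1+O(\hbar)$ in $M_N(B)$ turns a solution into another one by
$$
\hat g_A\mapsto v_{g\cdot A}\star\hat g_A\star v_A^{-1},\qquad
\hat\psi_A\mapsto v_A\star\hat\psi_A,\qquad
\mathcal D_A\phi\mapsto v_A\star\mathcal D_A\phi\star v_A^{-1}. \tag{20}
$$
First take $v_A=\int_Ga^{-1}\hat a'_A\,da$, the Haar average over constant gauge transformations. For constant $b$, the first equation of (1) gives $v_{b\cdot A}\star\hat b'_A=b\,v_A$. After applying (20) we may therefore assume that $\hat b'_A=b$ for all constant $b$.

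For $y$ near $x$, the function $g_x(y)=W_A(x,y)$ is $G$-valued. It is the transformation to the radial gauge centred at $x$. For $\sigma\in B^N$ define
$$
(T_A\sigma)(x)=\big(\widehat{(g_x)}{}'_A\star\sigma\big)(x).
$$
This is a local operator. It is the identity modulo $\hbar$, since $g_x(x)=1$, and hence it is invertible.

When $A$ is replaced by $g\cdot A$, the function $g_x$ becomes $g(x)g_xg^{-1}$, where $g(x)$ is constant in $y$. By (1),
$$
\widehat{(g(x)g_xg^{-1})}{}'_{g\cdot A}\star\hat g'_A=\widehat{(g(x)g_x)}{}'_A=g(x)\,\widehat{(g_x)}{}'_A .
$$
So $T_{g\cdot A}(\hat g'_A\star\sigma)=g\,T_A\sigma$.

The bidifferential formula $m_A(\psi\otimes b)=(T_A^{-1}\psi)\star b$ now defines a $B$-linear map $m_A:J\to B^N$ with $m_{g\cdot A}\,g=\hat g'_Am_A$. The composition $m_Au_A$ is a $B$-linear endomorphism of $B^N$. It is thus left multiplication by a matrix $v_A$, which is local and equals $1$ modulo $\hbar$. From (16),
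$$
v_{g\cdot A}\star\hat g_A=m_{g\cdot A}\,g\,u_A=\hat g'_A\star v_A .
$$
A second use of (20) therefore makes $\hat g'=\hat g$.

Then $R_A=\mathcal D_A^{-1}\mathcal D'_A$ is local and equals the identity modulo $\hbar$. By (1) it satisfies $R_{g\cdot A}(g\phi g^{-1})=g(R_A\phi)g^{-1}$. The same argument applies to $\psi$.

**Result 3.** *For trivial $E$ and compact $G$, every local Seiberg–Witten map is obtained from (17) by a transformation (20) and by local, gauge-covariant redefinitions of $\phi$ and $\psi$.*

In particular, the choice of metric in Section 3 does not matter up to equivalence. The result also applies to the Abelian map of [2], in the finite form given in [5].

## 7 Convergence

Now let $Q$ be a strict quantization and let $E$ be Hermitian. Take for $J$ the Banach space of $C^r$ sections of $E\otimes B$, with all derivatives measured by one unitary connection.

Fix $x$ and apply the second inequality of (10) to
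$$
\Psi(z,z')=\nabla_x^jW_A(x,z)\,W_{A'}(z,z')\,\Phi(z'),\qquad j\le r .
$$
The double integral is $\nabla^j(K_AK_{A'}\Phi)(x)$. Since $W_{A'}(z,z)=1$, the single integral is $\nabla^j(K_A\Phi)(x)$. By the Leibniz rule, the two inequalities of (10) give
$$
\|K_A\|\le C\|W_A\|_{2r},\qquad
\|K_AK_{A'}-K_A\|\le C\varepsilon(\hbar)\,\|W_A\|_{2r}\|W_{A'}\|_{2r}. \tag{21}
$$
This replaces (13). The constant $C$ depends neither on $E$ nor on the connections.

First let $A$ be unitary and measure derivatives by $A$ itself. By (5) and (21) there is $c_0>0$, independent of $E$, such that the gauge-invariant condition
$$
\varepsilon(\hbar)\,(1+\|F\|_{2r-1})^{4r}\le c_0 \tag{22}
$$
implies $\|Z_A\|\le\frac18$. The $n$-th term of the sum in (14) then has norm at most $2^{-n}$. So $P_A$ exists, and it is covariant by (12).

Its image is finitely generated and projective. Indeed, (9) in local frames shows that $W_A$ is a $C^{2r}$-limit of finite sums $\sum_ka_k(x)b_k(z)$. The operator (11) with such a kernel factors through a free $B$-module of finite rank. The first bound of (21) holds for any kernel, and $P_A$ is $K_A$ times a bounded $B$-linear operator. Hence $P_A$ is a norm limit of $B$-linear operators $T$ that factor through free modules of finite rank. For $T$ close to $P_A$, the operator $P_ATP_A$ is invertible on $\mathcal E_A$. So the identity of $\mathcal E_A$ factors through such a free module.

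Next measure derivatives by a unitary $A_0$, and let $A$ range over a ball $\|A-A_0\|_{2r}<R$ of connections, not necessarily unitary. The Dyson series for parallel transport shows that $W_A$ is holomorphic and bounded in $C^{2r}$ on this ball. By (21), the operators
$$
Z_A,\qquad P_A-K_A,\qquad P_0P_AP_0-P_0,\qquad P_AP_0P_A-P_A
$$
are $O(\varepsilon)$ uniformly on the ball. For small $\hbar$ both series in (14) and (15) therefore converge uniformly, and their sums are holomorphic in $A$. The derivations of (1) and of unitarity in Section 5 apply without change.

Finally, suppose that $Q$ realizes $\star$, so that $\varepsilon=O(\hbar)$ for a suitable $s$. For a smooth two-point field put $(\mathsf Q\Phi)(x)=\int dQ(y)\,\Phi(x,y)$. Say that a uniformly bounded family $T$ of operators on $J$ *has the expansion* $\sum\hbar^nT_n$ if, for all $\Phi$ and $k$,
$$
\Big\|T\mathsf Q\Phi-\sum_{n\le k}\hbar^n\mathsf QT_n\Phi\Big\|_r=O(\hbar^{k+1}).
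$$
Expansions can be added and multiplied. Multiplication by $\phi$ is its own expansion. We have
$$
(K_A\mathsf Q\Phi)(x)=\int dQ(z)\!\int dQ(y)\,W_A(x,z)\Phi(z,y),
$$
so (8) and (9) show that $K_A$ has the formal operator (11) as its expansion. Up to $O(\hbar^{k+1})$ in norm, each operator in (16) is a polynomial in the operators $K$ and in multiplication operators. The same polynomial gives its formal counterpart modulo $\hbar^{k+1}$. We conclude:

**Result 4.** *Let $Q$ be any strict quantization of a compact Poisson manifold, and let $E$ be a Hermitian vector bundle.*

*(a) For unitary $A$ satisfying (22), the series (14) converges in norm. It defines a finitely generated projective module $\mathcal E_A$, and each unitary gauge transformation maps $\mathcal E_A$ isomorphically onto $\mathcal E_{g\cdot A}$. The constant $c_0$ is independent of the rank and topology of $E$.*

*(b) For every $R$ and all sufficiently small $\hbar$, formula (16) converges on the ball $\|A-A_0\|_{2r}<R$. Equations (1) hold exactly whenever the connections in them lie in the ball. The expansions of $\hat\psi_A$ and $\mathcal D_A\phi$ in powers of $A-A_0$ converge there. If $B$ is a $C^*$-algebra and $Q(\bar f)=Q(f)^*$, the map is unitary on unitary fields.*

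*(c) If $Q$ realizes $\star$, the map of Result 2 is the asymptotic expansion of this map. In particular, for trivial $E$, with $\sum\hbar^n\hat g_A^{(n)}$ the formal series,*
$$
\Big\|\hat g_A-\sum_{n\le k}\hbar^nQ(\hat g_A^{(n)})\Big\|=O(\hbar^{k+1})\quad\text{for all }k,
$$
*and likewise for $\hat\psi_A$ and $\mathcal D_A\phi$.*

By Result 1, part (c) applies to every star product on every compact Poisson manifold. What converges is the pair of binomial series; we do not assert that the power series in $\hbar$ converges. Nor do we assert that the map is invertible at finite $\hbar$. In general it cannot be, since $B$ may be finite-dimensional.

## 8 Flat space

We turn to the setting of [1], where the constants can be made explicit. Let $M=\mathbb R^{2n}$, let $G\subset U(N)$, and let $[\hat x^i,\hat x^j]=i\hbar\theta^{ij}$ on $L^2(\mathbb R^n)$, with $\theta$ the standard symplectic matrix. We quantize with coherent states:
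$$
\begin{gathered}
dQ(x)=|x\rangle\langle x|\,d\mu(x),\qquad d\mu=\frac{dx}{(2\pi\hbar)^n},\\
\langle x|y\rangle=\exp\Big(-\frac{|x-y|^2}{4\hbar}+\frac{i\,x\wedge y}{2\hbar}\Big),
\end{gathered}
$$
where $x\wedge y=\sum_a(x^{2a-1}y^{2a}-x^{2a}y^{2a-1})$.

Passing from $\Phi(x)$ to $\langle x|\Phi(x)$ turns (11) into the self-adjoint operator on $L^2(d\mu;\mathbb C^N)$ with kernel
$$
K_A(x,y)=\langle x|y\rangle\,W_A(x,y).
$$
We use this operator in (14)–(16). It satisfies (12). The operator $K_0=P_0$ is the orthogonal projection onto a copy of $L^2(\mathbb R^n)\otimes\mathbb C^N$, and $P_0x^iP_0=\hat x^i$.

Put
$$
\kappa=\int|a|\,e^{-|a|^2/4\hbar}d\mu(a)\le2^{n+1}\sqrt{n\hbar},
$$
and let $|A|$ be the supremum of $\|A(e)\|$ over unit vectors $e$. We have (6) and $\|W_A(x,y)-1\|\le|A|\,|x-y|$. Schur's test then gives
$$
\|Z_A\|\le\tfrac12\kappa^2|F|\le2n\,4^n\hbar|F|,\qquad \|K_A-P_0\|\le\kappa|A| . \tag{23}
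$$
By the first bound, (14) converges if $8n\,4^n\hbar|F|<1$.

Suppose instead that $\kappa|A|\le\frac15$. Then the spectrum of $K_A$ lies within $\frac15$ of $\{0,1\}$. Hence $\|Z_A\|\le\frac6{25}<\frac14$ and $\|P_A-P_0\|\le\frac25$. Since $P_0-P_0P_AP_0=P_0(P_A-P_0)^2P_0$, and likewise with $P_0$ and $P_A$ exchanged, (15) converges and $u_A$ is unitary. No derivative of $A$ enters this condition.

The operators obtained in this way are quantizations of smooth functions. Let $\mathcal S$ be the algebra of bounded operators $T$ for which $p\mapsto e^{ipx}Te^{-ipx}$ is smooth in norm. It contains the bounded multiplication operators and, by Schur's test, $K_A$. By the Leibniz rule it is closed under power series in an element whose norm is less than the radius of convergence. Hence it contains $P_A$, $u_A$ and $\hat g_A$. It also contains the operators $\hat A_j$ defined by
$$
\hbar\theta^{ij}\hat A_j=\mathcal D_Ax^i-\hat x^i=u_A^*[x^i,u_A]P_0 .
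$$

If $T=P_0TP_0$ lies in $\mathcal S$, so does $[\hat x^i,T]=P_0[x^i,T]P_0$. So all iterated commutators of $\hat g_A$ and $\hat A_j$ with the $\hat x^i$ are bounded. By Beals's theorem [26], such operators have Weyl symbols with bounded derivatives of all orders. For these symbols, with the exact Moyal product, (1) gives
$$
\hat A_j(g\cdot A)=\hat g_A\star\hat A_j(A)\star\hat g_A^{-1}+i\,\hat g_A\star\partial_j\hat g_A^{-1}. \tag{24}
$$

To find the classical limit, let $A$ and $g$ be bounded with all their derivatives. Then $Z_A$ and $H_A-P_0$ are $O(\hbar)$, and $[x^i,K_A]$ is uniformly bounded. Up to any prescribed power of $\hbar$, the operators $\hat g_A$ and $\hbar\hat A_j$ are therefore finite sums of terms $\int dQ(x_0)\cdots\int dQ(x_m)\,\Phi$. Each $\Phi$ is independent of $\hbar$, and its derivatives are bounded by polynomials in the differences $x_a-x_b$.

By translation covariance and scaling, the Weyl symbol of such a term is
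$$
\int\Phi(x+\sqrt\hbar\,a_0,\dots,x+\sqrt\hbar\,a_m)\,G_m(a)\,da,
$$
where $G_m$ is an even, decaying complex Gaussian independent of $\hbar$. Taylor's formula expands this in powers of $\hbar$, with remainders bounded together with all their derivatives. By the Calderón–Vaillancourt theorem [27] the expansion holds in operator norm.

On products $f_0(x_0)\cdots f_m(x_m)$ the expansion is $e^{\hbar\Delta/4}$ applied to the anti-Wick product of the $f_a$. Here $e^{\hbar\Delta/4}$ is the usual equivalence between the anti-Wick and Moyal products. So the expansion of our map is (17) for the anti-Wick product, followed by this equivalence. In particular (19) applies.

**Result 5.** *On $\mathbb R^{2n}$ the covariant projection $P_A$ exists whenever $\hbar|F|<(8n\,4^n)^{-1}$. On the set of gauge fields with $2^{n+1}\sqrt{n\hbar}\,|A|\le\frac15$, formula (16) yields smooth bounded functions $\hat A_j$ and $\hat g_A$ that solve (24) exactly. They are Hermitian and $\star$-unitary, respectively. For fields bounded with all their derivatives they have local asymptotic expansions, beginning with $A_j$ and $g$.*

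The case of constant curvature shows that a bound on $\hbar|F|$ is needed for the convergence of (14). Take $n=N=1$ and $A=\frac F2(x^1\mathrm dx^2-x^2\mathrm dx^1)$, so that $W_A=e^{-iF\,x\wedge y/2}$. Put $b=\hbar^{-1}-F$ and assume $b>0$. The projections onto the Landau levels of the field $b$ have, with respect to Lebesgue measure, the kernels
$$
\Pi_j(x,y)=\frac b{2\pi}L_j\big(\tfrac b2|x-y|^2\big)\,e^{-b|x-y|^2/4+ib\,x\wedge y/2}.
$$
The generating function $\sum_jq^jL_j(t)=(1-q)^{-1}e^{-tq/(1-q)}$ of the Laguerre polynomials gives
$$
K_A=(1+q)\sum_{j\ge0}q^j\,\Pi_j,\qquad q=\frac{\hbar F}{2-\hbar F}.
$$
For $\hbar|F|<\frac1{32}$ only the eigenvalue $1+q$ exceeds $\frac12$, so $P_A=\Pi_0$. This is $P_0$ with $\hbar$ replaced by $1/b$. The covariant coordinates $X^i=P_Ax^iP_A$ therefore obey
$$
[X^1,X^2]=\frac{i\hbar}{1-\hbar F}.
$$
This is the shifted Poisson tensor $\theta'=\theta(1+F\theta)^{-1}$ of [1, 2], with $\hbar\theta$ in place of $\theta$, now as an identity between operators. At its pole $\hbar F=1$ the operator $K_A$ is convolution with a Gaussian. Its spectrum is the whole interval $[0,2]$, and (14) diverges.
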